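\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\coker}{\mathop{\mathrm{coker}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
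\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}

\begin{center}
{\large \bfseries THE CENTER OF THE DERIVED AUTOEQUIVALENCE GROUP\\[2pt] OF A K3 SURFACE IN ANY CHARACTERISTIC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the center of $\Aut(\D^b(X))$ for a K3 surface $X$ over an arbitrary algebraically closed field. The formula proved by Savelyeva over $\C$ holds for all K3 surfaces in characteristic $p$ if and only if $p \ne 2, 3, 7, 11$, and it then holds for all twisted K3 surfaces as well.
\end{abstract}

\section{Introduction}

Let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p \geqslant 0$, and let $\Aut^t(X)$ be the finite group of automorphisms of $X$ that act trivially on $\NS(X)$. For $k = \C$, Savelyeva \cite{Sa} proved that the center of $\Aut(\D^b(X))$ is $\Aut^t(X) \times \Z\cdot[1]$. We compute the center for every $k$.

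\begin{theorem}\label{main}
In every characteristic, the center of $\Aut(\D^b(X))$ equals
$$\bigl(\Aut^t(X) \cap Z(\Aut(X))\bigr) \times \Z\cdot[1],$$
and the first factor is a finite cyclic group.
\end{theorem}

Here $Z(\Aut(X))$ is the center of $\Aut(X)$. Our second theorem says exactly in which characteristics it can be dropped from the formula, and allows a twist by a Brauer class $\alpha \in \mathrm{Br}(X)$ of any order. Let $\Aut^t(X,\alpha)$ be the group of autoequivalences of $\D^b(X,\alpha)$ that preserve $\mathrm{Coh}(X,\alpha)$ and act trivially on the numerical Grothendieck group. It is naturally a subgroup of $\Aut^t(X)$, and is the whole group if $\alpha = 0$ (Lemma \ref{embedding}).

\begin{theorem}\label{sharp}
\begin{itemize}
\item[\rm(i)] If $p \notin \{2,3,7,11\}$, then for every twisted K3 surface $(X,\alpha)$ over $k$ the center of $\Aut(\D^b(X,\alpha))$ equals $\Aut^t(X,\alpha)\times\Z\cdot[1]$. The same is true if $p \in\{7,11\}$ and $\alpha\neq0$.
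\item[\rm(ii)] If $p \in \{2,3,7,11\}$, there is a K3 surface $X$ over $k$ for which the center of $\Aut(\D^b(X))$ is strictly smaller than $\Aut^t(X)\times\Z\cdot[1]$.
\end{itemize}
\end{theorem}

For untwisted complex K3 surfaces, Barbacovi and Kikuta \cite{BK} bounded the center from above and showed that Bridgeland's conjecture implies equality. Savelyeva \cite{Sa} removed this hypothesis by proving that $\Aut^t(X)$ fixes all rigid objects and then using the complex manifold of stability conditions. Both papers rely on line bundles as a supply of spherical objects, whereas a twisted K3 surface may have no spherical objects at all. To our knowledge Theorem \ref{sharp}(i) is new for $\alpha \neq 0$ even over $\C$.

We keep Savelyeva's idea of following rigid objects, but work with Gieseker stability only. This leads to the following result, on which both theorems rest. It is a discrete counterpart of Rouquier's derived invariance of $\Aut^0 \ltimes \Pic^0$ (see \cite{Ro}).

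\begin{proposition}\label{invariance}
Every equivalence $\Phi \colon \D^b(X,\alpha)\to\D^b(Y,\beta)$ between twisted K3 surfaces over $k$ satisfies $\Phi\,\Aut^t(X,\alpha)\,\Phi^{-1} = \Aut^t(Y,\beta)$.
\end{proposition}

It also yields a form of Savelyeva's formula that has no exceptions.

\begin{corollary}\label{FC}
For all $p$ and $\alpha$, an element of $\Aut(\D^b(X,\alpha))$ has finitely many conjugates if and only if it lies in $\Aut^t(X,\alpha)\times\Z\cdot[1]$.
\end{corollary}

For untwisted surfaces the last two statements hold over every field (Section \ref{fields}). Since automorphisms act faithfully on cohomology, the center always consists of the shifts of those elements of $\Aut^t$ that commute with all autoequivalences on cohomology. Over non-closed fields, and for $\alpha\ne0$ in characteristics $2$ and $3$, we do not turn this criterion into a closed formula.

We use the following conventions. As in \cite{Sa}, we put $(A,B)^i = \Hom(A,B[i])$. An object $E$ is rigid if $(E,E)^1=0$. It is spherical if $(E,E)^i$ is one-dimensional for $i=0,2$ and zero otherwise. We fix an ample line bundle $\Oc(1)$ and a non-zero locally free $\alpha$-twisted sheaf $V$. The Mukai vector
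$$v(E) = \ch(V^\vee\otimes E)\cdot\ch(\sEnd\, V)^{-1/2}\cdot\mathrm{td}(X)^{1/2}$$
identifies the numerical Grothendieck group $N(X,\alpha)$ with a lattice in $\Q\oplus\NS(X)_\Q\oplus\Q$. Equivalences are exact and $k$-linear, so they have unique Fourier--Mukai kernels \cite{Orl, CS}. An equivalence is \emph{standard} if it preserves the abelian categories of sheaves. It then has the form $L\otimes f_*(-)$ for an isomorphism $f$ and a suitably twisted line bundle $L$. An equivalence that takes every skyscraper sheaf $\Oc_x$ to a shifted skyscraper sheaf is a shift of a standard one (see \cite[Cor.~5.23 and 6.14]{Hu}, whose proofs apply to twisted sheaves).

\section{Rigid objects and stable sheaves}

Our first aim is a version of \cite[Prop.~3.1]{Sa} for arbitrary $p$ and $\alpha$.

\begin{proposition}\label{rigid}
If $g\in\Aut^t(X,\alpha)$ and $E\in\D^b(X,\alpha)$ is rigid, then $g(E)\cong E$.
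\end{proposition}

The strategy is that of \cite[Sect.~2--3]{Sa}: we cut $E$ into two rigid pieces and show that a rigid extension is a generic one. We need three lemmas. The first is Mukai's lemma (see \cite{Mu}, \cite[Lem.~2.7]{HMS}) with one more term.

\begin{lemma}\label{mukai}
Let $A\to E\to B\xrightarrow{e}A[1]$ be a distinguished triangle with $(A,B)^0=0$. Define $d_e\colon (A,A)^0\oplus(B,B)^0\to(B,A)^1$ by $d_e(a,b)=ae-eb$. Then
$$\dim(E,E)^1\geqslant\dim(A,A)^1+\dim(B,B)^1+\dim\coker d_e.$$
\end{lemma}

\begin{proof}
The triangle induces a three-step filtration of $\RHom(E,E)$. The first page of its spectral sequence consists of the complexes
$$(A,B)^{n-1}\to(A,A)^n\oplus(B,B)^n\to(B,A)^{n+1},$$
where the superscripts are total degrees. For $n=0$ the second arrow is $d_e$. We have $(A,B)^0=0$, and $(B,A)^2=0$ by Serre duality. Hence $(A,A)^1\oplus(B,B)^1$ survives. So does $\coker d_e$, because the only further differential that can reach it starts in $(A,B)^0$.
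\end{proof}

\begin{lemma}\label{even}
The number $\chi(E,E)$ is even for every $E \in \D^b(X,\alpha)$.
\end{lemma}

\begin{proof}
We give an argument that includes $p=2$. Since $\chi$ is symmetric, the parity of $\chi(E,E)$ is additive in $E$, so we may take $E$ locally free. It suffices to show that the Serre pairing $\tr(a\cup b)$ on $H^1(\sEnd\, E)$ is alternating. Let $s_2$ be the second coefficient of the characteristic polynomial. For a \v Cech cocycle $(a_{ij})$ we have
$$\tr(a_{ij}a_{jl})-\tr(a_{ij})\tr(a_{jl})=s_2(a_{ij})+s_2(a_{jl})-s_2(a_{il}).$$
Thus $\tr(a\cup a)=\tr(a)\cup\tr(a)$, which vanishes as $H^1(X,\Oc_X)=0$.
\end{proof}

Stability of pure sheaves will refer to the Hilbert polynomial $\chi(V,F(n))$. Given an object $E$, apply to its cohomology sheaves the torsion filtration, then the Harder--Narasimhan filtration, and then a Jordan--H\"older filtration. We call the resulting stable sheaves, counted with multiplicity, the \emph{factors} of $E$. We call $E$ \emph{isotypic} if it is a shift of a semistable sheaf whose factors are all isomorphic.

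\begin{lemma}\label{cut}
If $E\ne0$ is not isotypic, there is a distinguished triangle $A\to E\to B\to A[1]$ with $A,B\neq0$ and $(A,B)^0=0$, such that the factors of $E$ are those of $A$ together with those of $B$.
\end{lemma}

\begin{proof}
If $E$ has several non-zero cohomology sheaves, truncate. Otherwise we may assume that $E$ is a sheaf. If it is not pure, or is pure but not semistable, let $A$ be the first non-zero step of the torsion or Harder--Narasimhan filtration. If $E$ is semistable, choose a stable subsheaf $S$ with the same reduced Hilbert polynomial, and let $A$ be the largest subsheaf of $E$ that is an iterated extension of copies of $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The functor $g$ preserves Hilbert polynomials, and hence stability. We argue by induction on the number of factors of $E$.

Suppose that $E$ is isotypic, say a sheaf with $m$ factors $S$. Then
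$$m^2\chi(S,S)=\chi(E,E)=2\dim(E,E)^0>0.$$
By Lemma \ref{even} the sheaf $S$ is spherical, so $E\cong S^{\oplus m}$. As $\chi(S,g(S))=2$, there is a non-zero morphism between $S$ and $g(S)$ in one of the two directions. It is an isomorphism by stability.

Otherwise take the triangle of Lemma \ref{cut}, with class $e\in(B,A)^1$. By Lemma \ref{mukai} both $A$ and $B$ are rigid, so $g(A)\cong A$ and $g(B)\cong B$. Thus $g(E)$ is a rigid extension of $B$ by $A$ with some class $e'$. By the same lemma $d_e$ and $d_{e'}$ are surjective. They are the differentials of the orbit maps of $e$ and $e'$ for the action of $\Aut(A)\times\Aut(B)$ on $(B,A)^1$. Both orbits are therefore open, so they coincide, and $g(E)\cong E$.
\end{proof}

The same lemmas give information on objects without spherical factors (compare \cite[Prop.~2.9]{HMS}).

\begin{lemma}\label{semirigid}
If $E\neq0$ has no spherical factor, then $\dim(E,E)^1\geqslant2$, and equality forces $E$ to be isotypic.
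\end{lemma}

\begin{proof}
If $E$ is isotypic, then $\chi(E,E)\leqslant0$ by Lemma \ref{even}, so $\dim(E,E)^1\geqslant2\dim(E,E)^0 \geqslant 2$. If not, Lemmas \ref{cut} and \ref{mukai} give $\dim(E,E)^1\geqslant4$ by induction.
\end{proof}

\section{Derived invariance of transcendental automorphisms}

Here we prove Proposition \ref{invariance} and Corollary \ref{FC}.

\begin{lemma}\label{embedding}
The map $L\otimes f_*(-)\mapsto f$ embeds $\Aut^t(X,\alpha)$ into the finite group $\Aut^t(X)$. It is bijective if $\alpha=0$.
\end{lemma}

\begin{proof}
The group $\Aut^t(X)$ is finite because it fixes a polarization and $X$ has no vector fields. Let $g=L\otimes f_*(-)$ be numerically trivial. For a line bundle $M$ we have $g(V\otimes M)=g(V)\otimes f_*M$. Hence $v(V\otimes M)=v(V\otimes f_*M)$, and so $f_*M\cong M$. If $f=\id$, then $L$ is an ordinary line bundle with $v(V\otimes L)=v(V)$, so it is trivial. The last claim is clear.
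\end{proof}

The next criterion does not require any spherical objects to exist.

\begin{proposition}\label{criterion}
Let $\Theta$ be an autoequivalence of $\D^b(X,\alpha)$ that acts trivially on $N(X,\alpha)$ and fixes every spherical object up to isomorphism. Then $\Theta\in\Aut^t(X,\alpha)\times\Z\cdot[2]$.
\end{proposition}

\begin{proof}
Put $E=\Theta(\Oc_x)$, and suppose that $E$ has a spherical factor $S$. All the sheaves $S(-n)$ are spherical, so
$$\RHom(S(-n),E)\cong\RHom(S(-n),\Oc_x)\cong\RHom(S,\Oc_x)$$
has total dimension independent of $n$. On the other hand, the left side is $\mathrm{R}\Gamma(X,\mathcal K(n))$ for the untwisted complex $\mathcal K=\mathrm{R}\mathcal{H}om(S,E)$. The support of $\mathcal K$ is $\mathrm{Supp}\,S\cap\mathrm{Supp}\,E=\mathrm{Supp}\,S$, which has positive dimension because $\chi(S,S)\neq0$. By Serre vanishing the total dimension of $\mathrm{R}\Gamma(X,\mathcal K(n))$ tends to infinity, a contradiction.

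So $E$ has no spherical factor. Since $\dim(E,E)^1=2$, Lemma \ref{semirigid} shows that $E$ is a shifted sheaf. Its numerical class is that of $\Oc_x$, so it is an even shift of a skyscraper sheaf. This holds for all $x$, and hence $\Theta$ is an even shift of a standard autoequivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{invariance}]
Let $g\in\Aut^t(X,\alpha)$. By Proposition \ref{rigid}, the autoequivalence $\Phi g\Phi^{-1}$ of $\D^b(Y,\beta)$ satisfies the hypotheses of Proposition \ref{criterion}. It has finite order, so it lies in $\Aut^t(Y,\beta)$. The opposite inclusion follows by symmetry.
\end{proof}

For the corollary we need one non-standard equivalence. If $\alpha=0$, the spherical twist in $\Oc_X$ will do. In general we use Mukai's construction.

\begin{lemma}\label{partner}
There are a smooth projective surface $Y$, a class $\beta\in\mathrm{Br}(Y)$ and an equivalence $\Psi\colon\D^b(Y,\beta)\to\D^b(X,\alpha)$ such that the objects $\Psi(\Oc_y)$ have non-zero rank.
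\end{lemma}

\begin{proof}
We claim that, for a suitable $V$, there is a torsion-free semistable sheaf $F$ with $\chi(F,F)\geqslant0$. Let $p=0$. Every primitive isotropic Mukai vector of positive rank is represented by a sheaf that is stable for a general polarization \cite[Thm.~3.16]{Yo}. This sheaf has two-dimensional $\mathrm{Ext}^1$. By Lemma \ref{semirigid}, for any given $V$ and $\Oc(1)$ it is semistable or has a spherical factor, which proves the claim. If $p>0$, the triple $(X,\alpha,\Oc(1))$ lifts to a discrete valuation ring of characteristic zero \cite[Thm.~1.1]{Br}. Choose $V$ on the lift and $F$ on the geometric generic fiber, and pass to a semistable limit by Langton's theorem.

Take such an $F$ of minimal rank. Non-isomorphic factors $S,S'$ of $F$ satisfy $\chi(S,S')\leqslant0$, so some factor has $\chi(S,S)\geqslant0$. Therefore $F$ is stable, and so is every semistable sheaf in its numerical class. If $F$ is spherical, let $\Psi$ be the spherical twist in $F$; then $\Psi(\Oc_y)$ has rank $-(\mathrm{rk}\,F)^2$. Otherwise $\chi(F,F)=0$. In this case the moduli space $Y$ of semistable sheaves of this class is a smooth projective surface, and its twisted universal sheaf defines an equivalence (see \cite{Mu, Yo}, and \cite{La, Li2, LO} for positive characteristic).
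\end{proof}

\begin{proof}[Proof of Corollary \ref{FC}]
The subgroup $\Aut^t(X,\alpha)$ is finite and normal, which gives one implication. Conversely, let $\Phi$ have finitely many conjugates. Then there is $m>0$ such that $\Phi$ commutes with the $m$-th power of every autoequivalence. In particular $E=\Phi(\Oc_x)$ satisfies $E(m)\cong E$, so it has finite support. Since $(E,E)^0=k$ and $(E,E)^i=0$ for $i<0$, it is a shifted skyscraper sheaf \cite[Lem.~4.5]{Hu}. After a shift we may thus assume that $\Phi$ is standard.

The same argument applies to $\Psi^{-1}\Phi\Psi$, with $\Psi$ as in Lemma \ref{partner}. Hence $\Phi$ sends the numerical class $w$ of $\Psi(\Oc_y)$ to $\pm w$. The sign is positive, as $\Phi$ preserves ranks. So $\Phi$ fixes $w\otimes M^m$ for every line bundle $M$. These classes span $N(X,\alpha)_\Q$ because $w$ has non-zero rank, and therefore $\Phi\in\Aut^t(X,\alpha)$.
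\end{proof}

\section{The action on transcendental cohomology}\label{cohomology}

It remains to understand how autoequivalences act on $\Aut^t(X,\alpha)$ by conjugation. In this section $p>0$. Let $\rho$ be the Picard number of $X$, and let $T$ and $T_\cris$ be the orthogonal complements of $\NS(X)$ in $H^2(X,\Q_\ell(1))$, for a fixed $\ell\ne p$, and in $H^2_\cris(X/W)_\Q$, where $W=W(k)$. We use three known theorems.
\begin{itemize}
\item[(a)] The group $\Aut(X)$ acts faithfully on $H^2(X,\Q_\ell)$ \cite[Thm.~1.4]{Ke}. Hence $\Aut^t(X)$ acts faithfully on $T$.
\item[(b)] The Tate conjecture holds for K3 surfaces over finitely generated fields \cite{MP, KMP, IIK1}. In particular a K3 surface of infinite height has $\rho=22$.
\item[(c)] The intersection form is positive definite on the $\Q$-vector space of primitive algebraic classes in $H^4(X\times X,\Q_\ell(2))$ \cite[Thm.~1.2]{IIK2}.
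\end{itemize}
If the height is infinite, then $\Aut^t(X)$ is trivial by (a) and (b). So we assume in this section that $X$ has finite height $h$. Recall from \cite[II.5 and II.7.2]{Il} that $\rho+2h\leqslant22$, and that
$$H^2_\cris(X/W)=H_{<1}\oplus H_1\oplus H_{>1}$$
according to slopes. The outer summands have rank $h$ and are dual to each other, and $H_1$ is unimodular. The isocrystal $H_{<1}\otimes\Q\subset T_\cris$ is simple of slope $1-1/h$. Its endomorphism ring $\DD$ is a central division algebra of degree $h$ over $\Q_p$.

An autoequivalence $\Phi$ of $\D^b(X,\alpha)$ acts on total $\ell$-adic and rational crystalline cohomology through the Mukai vector of its kernel, formed with $V^\vee\boxtimes V$. This action is an isometry for the Mukai pairing and preserves $N(X,\alpha)$. It therefore restricts to isometries $\Phi_T$ of $T$ and $T_\cris$, both induced by one algebraic cycle with rational coefficients. If $\Phi=L\otimes f_*(-)$, then $\Phi_T=f_*$. In particular we obtain a homomorphism
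$$\Aut(\D^b(X,\alpha))\to\DD^\times.$$

For automorphisms in odd characteristic the following statement is close to results of Jang \cite{Ja}. The use of slopes follows \cite[Sect.~2]{IIK2}.

\begin{proposition}\label{cyclotomic}
The image of any $\Phi$ in $\DD^\times$ has finite order $n$. The characteristic polynomials of $\Phi_T$ on $T$ and on $T_\cris$ are the same power of the $n$-th cyclotomic polynomial. In particular $\varphi(n)$ divides $22-\rho$.
\end{proposition}

\begin{proof}
Let $\Pc_j$ be the kernel of $\Phi^j$. By Riemann--Roch, the trace of $\Phi^j$ on either total cohomology is the integer $\chi(\Oc_\Delta,\Pc_j)$. Its trace on $N(X,\alpha)$ is an integer too. So all powers of $u=\Phi_T$ have integral traces, equal on $T$ and $T_\cris$. Hence the two characteristic polynomials agree and lie in $\Z[x]$.

The elements of $\Q[u]\subset\End(T)\cong T\otimes T$ are primitive algebraic classes. By (c), the form $\tr(a^*b)$ is positive definite on $\Q[u]$, where $a^*$ is the adjoint of $a$. The powers of $u$ all have the same length and lie in the lattice $\Z[u]$. Thus $u$ has finite order on $T$, and its characteristic polynomial is a product of cyclotomic polynomials. Since $\DD$ is a division algebra, one of them, say the $n$-th, annihilates $H_{<1} \otimes \Q$. By duality it annihilates $H_{>1} \otimes \Q$.

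Let $\varepsilon$ be the projector onto the sum of the generalized eigenspaces of $u$ whose eigenvalues are not primitive $n$-th roots of unity. It is a rational polynomial in $u$, so it is algebraic, and $\varepsilon T_\cris$ has only the slope $1$. We must show that $\varepsilon T=0$.

Spread out $X$, $\NS(X)$ and $\varepsilon$ over a smooth connected variety $B$ over a finite field. By Grothendieck's specialization theorem, the image of $\varepsilon$ has only the slope $1$ at each closed point $b \in B$. The characteristic polynomial of $\mathrm{Frob}_b$ on $\varepsilon T$ is rational, and does not depend on the cohomology theory used \cite[Thm.~2]{KM}. Because of the Tate twist, its roots are units at the places over $p$. They are also units at all other finite places, and have complex absolute value $1$. Hence they are roots of unity.

Replace $B$ by a finite \'etale cover such that $\pi_1(B)$ acts trivially modulo $\ell^2$ on a lattice in $\varepsilon T$. Then all Frobenius elements are unipotent on $\varepsilon T$, and by Chebotarev's theorem so are all elements of $\pi_1(B)$. If $\varepsilon T\ne0$, Kolchin's theorem gives a non-zero invariant vector in $T$. This contradicts (b).
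\end{proof}

Together with (a) this gives the following.

\begin{corollary}\label{free}
The group $\Aut^t(X)$ embeds in $\DD^\times$, and its non-trivial elements fix no non-zero vector of $T$ or $T_\cris$.
\end{corollary}

We now turn to elements of order $p$. Let $A_X=\NS(X)^\vee/\NS(X)$ be the discriminant group with its quadratic form. The bound $p\leqslant11$ below is known for all automorphisms of order $p$ \cite[Thm.~2.1]{DK2}.

\begin{lemma}\label{wild}
Let $g\in\Aut^t(X)$ have order $p$. Then:
\begin{itemize}
\item[\rm(i)] $p-1$ divides $h$, and so $p\leqslant11$;
\item[\rm(ii)] $A_X\cong(\Z/p)^a$ and $22-2h-\rho=(p-1)(a+c)$ for some integers $a,c\geqslant0$;
\item[\rm(iii)] $c$ is even if $p$ is odd;
\item[\rm(iv)] if $c=0$ and $g$ lies in $\Aut^t(X,\alpha)$, then $\alpha=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The field $\Q_p(\zeta_p)$ embeds in $\DD$ and $h\leqslant10$, which proves (i).

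For each prime $q$ put $\Lambda_q=H^2(X,\Z_q(1))$, using flat cohomology for $q=p$. We have $\Lambda_p\otimes W=H_1$. Each $\Lambda_q$ is unimodular and contains $\NS(X)\otimes\Z_q$ as a primitive sublattice. With $\Lambda=\prod_q\Lambda_q$, finiteness of the height also gives $H^2(X,\mu_r)=\Lambda/r\Lambda$ for all $r$ (see \cite[II.5 and II.7.2]{Il}).

Corollary \ref{free}, which holds for every $\ell$, shows that $\Lambda_q^g=\NS(X)\otimes\Z_q$. For $q\neq p$ this is an orthogonal summand of $\Lambda_q$, so $A_X$ is a $p$-group. Let $K$ be the orthogonal complement of $\NS(X)$ in $\Lambda_p$. It is a free $\Z_p[\zeta_p]$-module of rank $m=(22-2h-\rho)/(p-1)$. Orthogonal projection maps $\Lambda_p$ onto $K^\vee$, so
$$(1-g)K^\vee=(1-g)\Lambda_p\subset K\subset K^\vee.$$
Here $K^\vee/(1-g)K^\vee\cong\F_p^m$ and $K^\vee/K\cong A_X$. This proves (ii), with $c$ the dimension of
$$K/(1-g)K^\vee=H^1(\langle g\rangle,\Lambda_p)=H^1(\langle g\rangle,\Lambda).$$

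The formula $\bigl((1-g)^{-1}x\cdot y\bigr)$ defines a perfect pairing on $K/(1-g)K^\vee$ with values in $\Q_p/\Z_p$. Since $(1-g)^{-1}+(1-g^{-1})^{-1}=1$, we have $2\bigl((1-g)^{-1}x\cdot x\bigr)=(x\cdot x)\in\Z_p$. For odd $p$ the pairing is therefore alternating, which gives (iii).

For (iv), let $r$ be the rank of $V$, and let $w(V)\in H^2(X,\mu_r)$ be the class of the Azumaya algebra $\sEnd\, V$. It is a lift of $\alpha$. Up to sign, the difference $g_*w(V)-w(V)=w(gV)-w(V)$ is the Kummer class of the line bundle $\det(gV)\otimes\det(V)^{-1}$. This line bundle is trivial, as $v(gV)=v(V)$. So $w(V)\in(\Lambda/r\Lambda)^g$. If $c=0$, this class lifts to $\Lambda^g=\NS(X)\otimes\widehat\Z$, and then its image $\alpha$ in the Brauer group is zero.
\end{proof}

\begin{lemma}\label{surjective}
If $\Aut^t(X)$ contains an element of order $p$, then $\Or(\NS(X))\to\Or(A_X)$ is surjective.
\end{lemma}

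\begin{proof}
If $a\leqslant1$, every isometry of $A_X$ is $\pm1$. So let $a\geqslant2$. Nikulin proved surjectivity for even indefinite lattices that are $2$-elementary, and for those whose rank exceeds the number of generators of the discriminant group by at least two \cite[Thm.~3.6.3 and 1.14.2]{Ni}. We may therefore assume that $p$ is odd and $\rho-1\leqslant a\leqslant\rho$.

We apply Lemma \ref{wild}. For $p\geqslant7$ it gives $a\leqslant1$. For $p=5$ it gives $\rho\equiv2 \pmod 4$ and $4a\leqslant14-\rho$. Then $\rho=a=2$, whereas $a+c\in\{1,3\}$ and $c$ is even, a contradiction. For $p=3$ it shows that $\rho$ is even, $a\leqslant9-\rho/2$ and $a\equiv1+\rho/2\pmod2$. This leaves
$$(\rho,a)=(2,2),\ (4,3),\ (6,6).$$

The rescaled dual lattice $L=\NS(X)^\vee(3)$ is even, of signature $(1,\rho-1)$ and determinant $\pm3^{\rho-a}$, and has the same isometries as $\NS(X)$. There is no even unimodular lattice of signature $(1,5)$, which excludes the third case. In the other two $L$ is the hyperbolic plane $U$ or is $U\oplus A_2(-1)$ (see \cite[Cor.~1.13.5]{Ni}). So $A_X=L/3L^\vee$ is, up to scaling, the quadratic space $xy$ or $xy-z^2$ over $\F_3$, where $z$ is the coefficient of a root of $A_2(-1)$.

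The group $\Or(A_X)$ is generated by reflections. It thus suffices to lift each anisotropic vector to an integral one with $xy-z^2=\pm1$, as such a vector has square $\pm2$ and defines a reflection of $L$. The lift with coordinates in $\{0,\pm1\}$ works unless $xy=-1$ and $z^2=1$. In that case replace $y$ by $-2y$.
\end{proof}

This surjectivity allows us to replace autoequivalences by automorphisms. The lifting of the kernel in the next proof is the method of Lieblich and Olsson \cite[Sect.~5--6]{LO}.

\begin{proposition}\label{realization}
Suppose that $\Or(\NS(X))\to\Or(A_X)$ is surjective. Then for every $\Phi\in\Aut(\D^b(X))$ there is $f\in\Aut(X)$ with $\Phi_T=\pm f_*$ on $T$.
\end{proposition}

\begin{proof}
Write $Y$ for the source copy of $X$, and $\Pc\in\D^b(Y\times X)$ for the kernel of $\Phi$. As the height is finite, $X$ has a projective lift $\mathcal X$ over $W$ with $\Pic(\mathcal X)=\Pic(X)$ \cite[Cor.~4.2]{LM}; this includes $p=2$. Closed points lift to sections, so every class in $N(X)$ lifts to $K_0(\mathcal X)$.

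The simple perfect complexes on $\mathcal X/W$ without negative self-extensions form a $\mathbb G_m$-gerbe over an algebraic space $\mathcal M$ \cite{Li1}. This space is smooth over $W$. Indeed, the trace of the obstruction to deforming such a complex $E$ is the obstruction to deforming $\det E$, which vanishes. Moreover, the trace map $(E,E)^2\to H^2(X,\Oc_X)$ is bijective, being dual to $k\to(E,E)^0$.

Since $\Phi$ is fully faithful, $y\mapsto\Phi(\Oc_y)$ is an open immersion of $Y$ into $\mathcal M_k$. Completing $\mathcal M$ along $Y$ gives a formal lift $\mathcal Y$ of $Y$. The class $w$ of $\Phi(\Oc_Y)$ satisfies $\chi(w,\Phi(\Oc_y))=1$. The determinant of $\RHom$ from a lift of $w$ to the universal complex is therefore a line bundle of weight one, which trivializes the gerbe over $\mathcal Y$. We obtain a formal complex on $\mathcal Y\times\mathcal X$ that lifts $\Pc'=\Pc\otimes \mathrm{pr}_Y^*M$ for some $M\in\Pic(Y)$.

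The kernel $\Pc'$ also defines an equivalence from $X$ to $Y$. Hence every line bundle on $Y$ has the form $\det \mathrm{R}\,\mathrm{pr}_{Y*}(\Pc'\otimes \mathrm{pr}_X^*w')$ with $w'\in N(X)$, and so lifts to $\mathcal Y$. In particular we may assume that $M$ is trivial, and $\mathcal Y$ and the complex are algebraizable (see \cite[Prop.~3.6.1]{Li1}). The lifted kernel defines an equivalence between the generic fibers, because the cones of the adjunction maps vanish on the special fiber.

Descend the geometric generic fibers and the kernel to a countable algebraically closed field, and embed that field in $\C$. We get complex K3 surfaces $Y_\C$ and $X_\C$, both with N\'eron--Severi lattice $\NS(X)$. The equivalence induces a Hodge isometry between their transcendental lattices, which specializes to $\Phi_T$. By the surjectivity hypothesis it extends to a Hodge isometry $H^2(Y_\C,\Z)\to H^2(X_\C,\Z)$. After composing with a sign and with reflections in $(-2)$-classes, it is induced by an isomorphism, by the Torelli theorem.

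This isomorphism is defined over a finite extension of the fraction field of $W$. In both families the ample cones of the generic and special fibers agree \cite[Cor.~2.4]{LM}. By the theorem of Matsusaka and Mumford \cite{MM}, the isomorphism therefore extends to the smooth models. Its special fiber is the required $f$.
\end{proof}

\section{Computing the center}

Put $G=\Aut^t(X,\alpha)$. By Proposition \ref{invariance} and Corollary \ref{FC}, this is a normal subgroup of $\Aut(\D^b(X,\alpha))$, and the center lies between $\Z\cdot[1]$ and $G\times\Z\cdot[1]$. We have to find the central elements of $G$. We may assume $G\neq1$, so that the height is finite if $p>0$. Let $G_p$ be a Sylow $p$-subgroup of $G$, with $G_p=1$ if $p=0$. For the first claim of the next lemma compare \cite[Prop.~6.1]{Vl}.

\begin{lemma}\label{tame}
The subgroup $G_p$ is normal and $G/G_p$ is cyclic. Every abelian subgroup of $G$ is cyclic. For every autoequivalence $\Phi$ and every $g\in G$, the commutator $[\Phi,g]$ lies in $G_p$.
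\end{lemma}

\begin{proof}
We know that $[\Phi,g]\in G$. If $p=0$, we may assume $k=\C$. Autoequivalences act on the rational transcendental lattice by Hodge isometries, and hence on $H^{2,0}(X)$ by a character. This character is injective on $G$, and all the claims follow.

If $p>0$, then $G$ embeds in $\DD^\times$, whose finite abelian subgroups are cyclic. By Proposition \ref{cyclotomic}, every autoequivalence maps to a unit of the maximal order of $\DD$. Reduction to the residue field gives a character with values in $\F_{p^h}^\times$. The units reducing to $1$ form a pro-$p$ group, so the kernel of this character on $G$ is $G_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\alpha=0$. The central elements of $G$ lie in $G\cap Z(\Aut(X))$, which is cyclic by Lemma \ref{tame}. Conversely, let $g\in G\cap Z(\Aut(X))$ and let $\Phi$ be an autoequivalence. If $G_p=1$, then $[\Phi,g]=1$ by Lemma \ref{tame}. Otherwise Lemma \ref{surjective} and Proposition \ref{realization} give $f\in\Aut(X)$ with $\Phi_T=\pm f_*$. Then $\Phi g\Phi^{-1}$ and $fgf^{-1}=g$ are elements of $G$ with the same action on $T$, so they are equal.
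\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By Lemma \ref{tame} we may assume that $G$ contains an element $g$ of order $p$. We use Lemma \ref{wild} and its notation. It gives $p\leqslant11$. If $p=7$ or $11$, then $a+c\leqslant1$, so $c=0$ and $\alpha=0$, which is excluded. Only $p=5$ remains.

In this case $h\in\{4,8\}$, so $\DD^\times$ has no element of order $25$. A subgroup of $G$ of order $25$ would be cyclic, hence $G_5=\langle g\rangle$. It suffices to prove that $g$ is central. Indeed, $G$ is then abelian and equals $G_5\times C$ for a characteristic subgroup $C$, and $[\Phi,C]\subset C\cap G_5=1$ for every $\Phi$.

Suppose that $g$ is not central. As $\Aut(G_5)\cong\Z/4$, some $\Phi$ satisfies $\Phi g\Phi^{-1}=g^{-1}$. Replacing $\Phi$ by an odd power, we may assume that its image in $\DD^\times$ has order $2^s$. This image is not in the center $\Q_5$ of $\DD$, while $x^4-1$ splits over $\Q_5$. Hence $s\geqslant3$.

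The image of $g\Phi^2$ has order $5\cdot2^{s-1}$. By Proposition \ref{cyclotomic}, the number $\varphi(5\cdot2^{s-1})=2^s$ divides $22-\rho$. Thus $\rho\in\{6,14\}$, and $a+c\leqslant(14-\rho)/4\leqslant2$. There are no even unimodular lattices of signature $(1,5)$ or $(1,13)$, so $a\geqslant1$. Since $c$ is even, we get $c=0$, and therefore $\alpha=0$.

Now Lemma \ref{surjective} and Proposition \ref{realization} give $f\in\Aut(X)$ with $f_*=\pm\Phi_T$. By Proposition \ref{cyclotomic}, all eigenvalues of $f$ on $T$, and hence on $T_\cris$, are primitive $2^s$-th roots of unity. The same then holds for its eigenvalues on the non-zero $\F_5$-vector space $A_X\cong K^\vee/K$, where $K \subset T_\cris$ is the lattice from the proof of Lemma \ref{wild}. So $\Or(A_X)$ contains an element of order $8$. But $A_X$ is a non-degenerate quadratic space of dimension $1$ or $2$ over $\F_5$. Its orthogonal group has order $2$ or is dihedral of order $8$ or $12$, and contains no such element.
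\end{proof}

\section{The exceptional characteristics}

Theorem \ref{sharp}(ii) follows from the next proposition. Elliptic K3 surfaces with Artin--Schreier equations of this kind were studied by Dolgachev and Keum \cite{DK1}. For their Picard numbers see also Sch\"utt \cite{Sc} when $p=11$, and Wang and Zheng \cite[Prop.~3.1]{WZ} when $p=7$.

\begin{proposition}\label{examples}
Let $X$ be the relatively minimal elliptic surface over the $t$-line given by
$$\begin{array}{ll}
y^2+y=x^3+t^7 & \text{if } p=2,\\[2pt]
y^2=x^3-x+t^7+bt^5 & \text{if } p=3, \text{ where } b\in\F_{27} \text{ and } \Tr_{\F_{27}/\F_3}(b)\ne0,\\[2pt]
y^2=x^3+x+t^p-t & \text{if } p=7,\,11.
\end{array}$$
Then $X$ is a K3 surface and $\Aut^t(X)$ is not abelian.
\end{proposition}

\begin{proof}
The affine surface $X^\circ$ defined by the equation is an \'etale cover $z^p-z=Q_1+Q_2$ of the plane, where $(z,Q_1,Q_2)$ is
$$(y,\;x^3,\;t^7),\qquad(x,\;y^2,\;-t^7-bt^5),\qquad(t,\;y^2,\;-x^3-x)$$
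in the three cases. So $X^\circ$ is smooth. The Weierstrass coefficients satisfy $\deg a_i\leqslant2i$. Regarded as sections of $\Oc_{\mathbb P^1}(2i)$, they vanish at infinity to order at least $i$ for $i\leqslant4$, while $a_6$ vanishes to order $5$ for $p\ne11$ and to order $1$ for $p=11$. By Tate's algorithm this model is minimal, with a fiber of type $\mathrm{II}^*$ or $\mathrm{II}$ at infinity. Hence $X$ is a K3 surface. The complement of $X^\circ$ consists of this fiber and the zero section. Its components span a unimodular lattice $L$, of rank $10$ for $p\neq11$ and of rank $2$ for $p=11$.

We compute the height. The orthogonal complement of $L$ in $H^2(X,\overline\Q_\ell)$ is
$$H^2_c(X^\circ)=\bigoplus_{\psi\ne1}H^1_c(\mathbb A^1,\mathcal L_\psi(Q_1))\otimes H^1_c(\mathbb A^1,\mathcal L_\psi(Q_2)),$$
where $\psi$ runs over the non-trivial additive characters of $\F_p$ and $\mathcal L_\psi$ is the Artin--Schreier sheaf. The first factor has slope $1/2$, since it comes from a supersingular elliptic curve or from a quadratic Gauss sum. Let $\mu$ be the smallest slope of the second factor. The trace of Frobenius over $\F_{p^n}$ on that factor is $-S_n$, where
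$$S_n=\sum_{u\in\F_{p^n}}\psi(\Tr Q_2(u)),$$
with $3\mid n$ if $p=3$.

Let $p=7$ or $11$, and put $\pi=\psi(1)-1$, so that $\ord_p\pi=1/(p-1)$. We have
$$S_1\equiv\sum_{j<p}\pi^j\sum_{u\in\F_p}\binom{Q_2(u)}{j}\pmod p.$$
The inner sum vanishes modulo $p$ when $3j<p-1$. For $(p,j)=(7,2)$ and $(11,4)$ it is minus the coefficient of $u^{p-1}$, namely $-1/2$ and $-1/6$. Thus $\ord_pS_1$ is $1/3$ and $2/5$ respectively. The second factor has dimension two, and its slopes add up to $1$ by duality. Hence $\mu=1/3$ for $p=7$, and $\mu=2/5$ for $p=11$.

Let $p=2$ or $3$. The exponents in $Q_2$ have digit sum $3$ in base $p$, so $\Tr Q_2$ is a cubic polynomial function on $\F_{p^n}\cong\F_p^n$. By Ax's theorem \cite{Ax}, the cardinality of each of its fibers is divisible by $p^{\lceil n/3\rceil-1}$. The same then holds for every $S_n$, which gives $\mu\geqslant1/3$. For equality it suffices to check that $\ord_pS_3=1$. If $p=2$, then $S_3=1-7=-6$. If $p=3$, then $Q_2$ is odd, so $\Tr Q_2$ takes the values $1$ and $-1$ the same number $N$ of times on $\F_{27}$, and $S_3=27-3N$. Modulo $26$ the exponents in $\Tr Q_2$ are $7,21,11$ and $5,15,19$. Therefore in $\F_3$ we have
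$$2N=\sum_{u\in\F_{27}}(\Tr Q_2(u))^2=-2\Tr(b)\neq0,$$
as required.

The smallest slope of $H^2(X)$ is $1/2+\mu$. So the height is $6$ for $p\ne11$ and $10$ for $p=11$. In all cases $\rho\leqslant22-2h=\mathrm{rk}\,L$, and since $L$ is unimodular, $\NS(X)=L$. The dual graph of the fiber at infinity has no symmetries. Hence every automorphism of $X$ that preserves this fiber and the zero section lies in $\Aut^t(X)$.

For odd $p$ this applies to $z\mapsto z+1$ and to $(x,y,t)\mapsto(-x,\sqrt{-1}\,y,-t)$, and the second conjugates the first to its inverse. For $p=2$ it applies to the maps
$$(x,y,t)\mapsto(x+\gamma,\;y+\gamma^2x+\delta,\;t),\qquad \gamma,\delta\in\F_4,\quad\delta^2+\delta=\gamma^3,$$
which form the quaternion group of order $8$.
\end{proof}

\section{Note on arbitrary ground fields}\label{fields}

Now let $k$ be any field, and let $\Aut^t(X)$ be the group of $k$-automorphisms of $X$ that act trivially on $\Pic(X)$. It is still finite, although it may act non-trivially on $\Pic(X_{\bar k})$.

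\begin{proposition}
Proposition \ref{invariance} and Corollary \ref{FC} hold for untwisted K3 surfaces over any field.
\end{proposition}

\begin{proof}
Lemmas \ref{mukai} and \ref{cut} hold over $k$, if ``stable'' means simple among the semistable sheaves over $k$ with given reduced Hilbert polynomial. We check Proposition \ref{rigid}. Its inductive step gives $g(E)\cong E$ over $\bar k$, and hence over $k$ by the Noether--Deuring theorem.

In the isotypic case we still have $\chi(S,S)>0$, and thus $g(S)\cong S$. This inequality also shows that $(S,S)^1$ has dimension at most one over the division algebra $\End(S)$, on either side. By Gabriel's criterion \cite[8.3]{Ga}, the category of iterated extensions of $S$ is then uniserial, and its indecomposable objects are determined by their lengths. As $g$ preserves this category and lengths, it fixes all its objects.

It follows that for an equivalence $\Phi\colon\D^b(X)\to\D^b(Y)$ and $g\in\Aut^t(X)$, the functor $\Theta=\Phi g\Phi^{-1}$ fixes every line bundle on $Y$. For $y\in Y(\bar k)$ we get $\RHom(\Oc(-n),\Theta_{\bar k}(\Oc_y))\cong\bar k$ for all $n$. So $\Theta_{\bar k}(\Oc_y)$ is a skyscraper sheaf, by Serre vanishing. The kernel of $\Theta$ is therefore a line bundle on a graph over $\bar k$, and hence over $k$. Since $\Theta$ fixes all line bundles, it lies in $\Aut^t(Y)$. This proves Proposition \ref{invariance}, and with it one implication of Corollary \ref{FC}.

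For the other, repeat the earlier proof with $\Psi$ the spherical twist in $\Oc_X$, testing on skyscraper sheaves over $\bar k$. It shows that a shift of $\Phi$ has the form $L\otimes f_*(-)$ and fixes the numerical class $[\Oc_x]-[\Oc_X]$ over $\bar k$. So $L$ is trivial. Finally $f_*M^m\cong M^m$ for all $M\in\Pic(X)$, and hence $f\in\Aut^t(X)$.
\end{proof}

\begin{thebibliography}{99}
\small
\setlength\itemsep{0pt}

\bibitem{Ax} J.~Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964).

\bibitem{BK} F.~Barbacovi, K.~Kikuta, \emph{Spherical twists, relations and the center of autoequivalence groups of K3 surfaces}, arXiv:2210.00228.

\bibitem{Br} D.~Bragg, \emph{Lifts of twisted K3 surfaces to characteristic 0}, arXiv:1912.06961.

\bibitem{CS} A.~Canonaco, P.~Stellari, \emph{Twisted Fourier--Mukai functors}, Adv. Math. 212 (2007).

\bibitem{DK1} I.~Dolgachev, J.~Keum, \emph{Wild $p$-cyclic actions on K3-surfaces}, J. Algebraic Geom. 10 (2001).

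\bibitem{DK2} I.~Dolgachev, J.~Keum, \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. 169 (2009).

\bibitem{Ga} P.~Gabriel, \emph{Indecomposable representations II}, Symposia Mathematica XI (1973).

\bibitem{Hu} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`i, P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008).

\bibitem{Il} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).

\bibitem{IIK1} K.~Ito, T.~Ito, T.~Koshikawa, \emph{CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture}, arXiv:1809.09604.

\bibitem{IIK2} K.~Ito, T.~Ito, T.~Koshikawa, \emph{The Hodge standard conjecture for self-products of K3 surfaces}, arXiv:2206.10086.

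\bibitem{Ja} J.~Jang, \emph{The representations of the automorphism groups and the Frobenius invariants of K3 surfaces}, arXiv:1312.7634.

\bibitem{KM} N.~Katz, W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974).

\bibitem{Ke} J.~Keum, \emph{Orders of automorphisms of K3 surfaces}, arXiv:1203.5616.

\bibitem{KMP} W.~Kim, K.~Madapusi Pera, \emph{2-adic integral canonical models}, Forum Math. Sigma 4 (2016), with erratum.

\bibitem{La} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem{Li1} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem{Li2} M.~Lieblich, \emph{Moduli of twisted sheaves}, Duke Math. J. 138 (2007).

\bibitem{LM} M.~Lieblich, D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, arXiv:1102.3377.

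\bibitem{LO} M.~Lieblich, M.~Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{MP} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. 201 (2015).

\bibitem{MM} T.~Matsusaka, D.~Mumford, \emph{Two fundamental theorems on deformations of polarized varieties}, Amer. J. Math. 86 (1964).

\bibitem{Mu} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987.

\bibitem{Ni} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{Orl} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

\bibitem{Ro} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

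\bibitem{Sa} A.~Savelyeva, \emph{Central derived autoequivalences of K3 surfaces}, arXiv:2409.16877.

\bibitem{Sc} M.~Sch\"utt, \emph{K3 surfaces with an automorphism of order 11}, arXiv:1208.4242.

\bibitem{Vl} A.~Vlachos, \emph{K3 surfaces with finite automorphism group in positive characteristic}, arXiv:2610.35899.

\bibitem{WZ} B.~Wang, Z.~Zheng, \emph{Finite symplectic automorphism groups of K3 surfaces in characteristic seven}, arXiv:2610.25251.

\bibitem{Yo} K.~Yoshioka, \emph{Moduli spaces of twisted sheaves on a projective variety}, arXiv:math/0411538.

\end{thebibliography}

\end{document}
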